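# Condensation threshold of the conserved-mass aggregation model on quenched weighted scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conserved-mass aggregation (CA) model on weighted scale-free networks (WSFNs) with degree exponent $\gamma>3$ and link weights $w_{xy}=(k_xk_y)^\alpha$, $\alpha\ge0$. Kwon, Yoon and Kim predicted that this model condenses at every density once $\alpha\ge(\gamma-3)/2$. We prove that on a fixed (quenched) random network with minimum degree at least three the threshold is twice as large, $\alpha_c=\gamma-3$. For $\alpha<\alpha_c$ the steady state is fluid at low density and condensed at high density. For $\alpha\ge\alpha_c$ it is condensed at every density, and for $\gamma-3\le\alpha\le\gamma-2$ one node carries all but a vanishing fraction of the mass. The shift is caused by the trapping of walkers around hubs. At $\alpha=(\gamma-3)/2$ the second moment of the mass diverges, but at low density no condensate forms. No mean-field approximation is used.

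## I. Introduction

In many models of mass transport, including models of traffic and of granular clustering, one site can hold a finite fraction of the total mass in the steady state [1]. Such a state is called condensed. A state with no macroscopic aggregate is called fluid.

The CA model of Majumdar, Krishnamurthy and Barma [2] has both phases. Whole aggregates diffuse at unit rate and merge on contact, while single particles chip off at rate $\omega$. For regular lattices, Rajesh and Majumdar derived the critical density $\rho_c=\sqrt{1+\omega}-1$ [3]. The steady state is not a product measure, which makes models of this kind hard to treat rigorously [4].

On unweighted scale-free networks, Kwon, Lee and Kim found numerically that the transition survives only for $\gamma>3$ [5]. They related this to the capture of one random walker by another. Kwon, Yoon and Kim [6] extended the argument to the weights $w_{xy}=(k_xk_y)^\alpha$. From the probability that two walkers occupy the same node, they predicted that the fluid phase disappears at $\alpha=(\gamma-3)/2$.

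That probability does not describe how a walker moves through a fixed network. Baronchelli and Pastor-Satorras [7] showed numerically that degree-based mean-field theory fails for a single walker on quenched WSFNs, and they attributed the failure to trapping near high-degree nodes. They did not consider the CA model.

In this paper we prove that trapping moves the condensation threshold to $\alpha_c=\gamma-3$. The prediction of Ref. [6] therefore fails throughout the interval $(\gamma-3)/2\le\alpha<\gamma-3$. To our knowledge, neither phase had previously been established rigorously on these networks.

Section II defines the model and states the result. Sections III and IV treat a single walker and the capture process. We establish the fluid phase in Sec. V and the condensed phase in Sec. VI. Section VII concerns the average mass of a node, and Sec. VIII is a summary. The random-graph estimates are proved in the Appendix.

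## II. CA model on quenched WSFNs

### A. Model and result

Fix $\gamma>3$ and $k_0\ge3$. The $N$ degrees are drawn independently from a law $P(k)$ that vanishes for $k<k_0$ and lies between two positive multiples of $k^{-\gamma}$ for $k\ge k_0$. One degree is raised by one if the sum is odd. The network is a uniformly chosen simple graph with these degrees. On its links we put $w_{xy}=(k_xk_y)^\alpha\ge1$, and we write

$$s_x=\sum_yw_{xy},\quad W=\sum_xs_x,\quad D=\sum_xk_x,\quad p_{xy}=\frac{w_{xy}}{s_x},\quad \pi_x=\frac{s_x}{W}.$$

There are $M=\lfloor\rho N\rfloor$ particles, and $m_x$ is the mass at node $x$. Each directed link $x\to y$ carries two Poisson clocks.

(i) *Diffusion.* At rate $p_{xy}$, the whole mass at $x$ moves to $y$.

(ii) *Chipping.* At rate $\omega p_{xy}$, one particle moves from $x$ to $y$ if $m_x>0$.

Both moves preserve the nodewise order of configurations, so the dynamics is monotone. For a given network, our order parameter is the steady-state average

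$$\Psi=\frac{\left\langle\sum_xm_x(m_x-1)\right\rangle}{M(M-1)}. \tag{1}$$

Since $(m_{\max}/M)^2\le\sum_xm_x^2/M^2\le m_{\max}/M$, the limit $\Psi\to0$ means that there is no macroscopic aggregate. The limit $\Psi\to1$ means that one node holds almost all the mass. Below, "whp" means with probability tending to one, over the choice of network, as $N\to\infty$.

**Theorem.** *Let $\gamma>3$, $\alpha\ge0$ and $0<\omega<\infty$.*

*(a) If $\alpha<\gamma-3$, there are positive finite constants $\rho_-,\rho_+,\varepsilon$ with the following properties. For each $\rho<\rho_-$, whp $\Psi\le N^{-\varepsilon}$. For each $\rho>\rho_+$, whp $\Psi\ge1-\rho_+/\rho$.*

*(b) If $\gamma-3\le\alpha\le\gamma-2$, then $\Psi\to1$ in probability for every $\rho>0$.*

*(c) If $\alpha>\gamma-2$, then $\Psi$ is bounded away from zero in probability for every $\rho>0$.*

By monotonicity, $\langle\sum_xm_x^2\rangle$ increases with $M$ [4]. The densities at which $\Psi\to0$ therefore form an interval, whose upper end we call $\rho_c$. The theorem gives $0<\rho_c<\infty$ for $\alpha<\gamma-3$, and $\rho_c=0$ otherwise.

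The following picture explains the threshold, although the proof does not rely on it. A hub of degree $k$ has $\pi_x\sim k^{\alpha+1}/N$. Two walkers share it for a fraction $k^{2\alpha+2}/N^2$ of the time, and summing over nodes gives the criterion of Ref. [6]. However, a walker that leaves the hub typically returns at the next step, and it escapes only after a time of order $k^\alpha$. Distinct encounters thus occur at rate $k^{\alpha+2}/N^2$. The relevant moment is $\langle k^{\alpha+2}\rangle$, which diverges at $\alpha=\gamma-3$.

Throughout, $c$ and $C$ denote positive constants that may depend on $P(k)$, $\alpha$ and $\omega$, but not on $N$ or $\rho$. The density is fixed, and $N$ is large depending on it.

### B. Tagged particles

Label the particles, and let each chipping event select a uniformly random particle at its node. The labelled chain is irreducible, so its steady state is invariant under relabelling. If $X_i$ is the position of particle $i$, then $\Psi=\Pr(X_1=X_2)$.

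A particle in an aggregate of mass $m$ jumps according to $p$ at rate $\sigma=1+\omega/m\in[1,1+\omega]$. Stationarity makes $x\mapsto E[\sigma;X_1=x]$ invariant under $p$. Hence

$$E[\sigma;X_1=x]=\frac{\langle m_x\rangle+\omega\Pr(m_x>0)}{M}=\bar\sigma\pi_x,\qquad 1\le\bar\sigma\le1+\omega, \tag{2}$$

and therefore

$$\frac{\pi_x}{1+\omega}\le\Pr(X_1=x)=\frac{\langle m_x\rangle}{M}\le(1+\omega)\pi_x. \tag{3}$$

Two particles can separate only by chipping. Given the masses and $X_1$, particle 2 shares the node of particle 1 with probability $(m-1)/(M-1)$, and it is then chipped at rate $\omega/m$. In the steady state, for a given pair,

$$\text{rate of meetings}=\text{rate of separations}\le\frac{2\omega}{M-1}. \tag{4}$$

A *diffusion path* is a trajectory that follows the diffusion clocks and ignores the chipping clocks. It is a rate-one random walk, and two such paths are independent until they meet. A particle follows a diffusion path until it is chipped.

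## III. Walks on quenched WSFNs

### A. Structure of the network

For a function $f$ on the nodes, define

$$Qf(x)=\sum_yp_{xy}[f(y)-f(x)],\qquad \mathcal E(f)=\sum_{\text{links }xy}w_{xy}[f(x)-f(y)]^2,$$

together with the two means $\bar f=\sum_xk_xf(x)/D$ and $\pi(f)=\sum_x\pi_xf(x)$. Then $-\pi(fQf)=\mathcal E(f)/W$. Put $\tau_x=s_x/k_x\ge1$ and $\tau_*=\max_x\tau_x$.

To describe the traps, call a node a *hub* if its degree exceeds a large constant $K$. The *blocks* are the connected components obtained by keeping only the links that touch a hub. Single nodes count as blocks. Links between different blocks have weight at most $K^{2\alpha}$. For a block $B$, put $d_B=\sum_{x\in B}k_x$ and $s_B=\sum_{x\in B}s_x$, and write $d(x)=d_B$ for $x\in B$.

**Lemma 1.** *(i) Whp the network is connected, $D\le CN$, and for all $f$*

$$\sum_xk_x[f(x)-\bar f]^2\le C\,\mathcal E(f). \tag{5}$$

*(ii) If $\alpha<\gamma-3$, there are $K$ and $\beta,\beta'>1$ with $1/\beta+1/\beta'<1$ such that whp*

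$$\sum_xk_x\left[d(x)^\beta+\tau_x^{\beta'}\right]\le CN. \tag{6}$$

*(iii) If $\gamma-3\le\alpha\le\gamma-2$, put $\kappa=W/N$. There is a set $H$ of nodes such that*

$$\min_{x\in H}s_x\ge\kappa^2\tau_*\ln^4N\ \text{ whp},\qquad \frac1{\kappa^3N}\sum_{x\in H}k_xs_x\to\infty\ \text{ in probability}. \tag{7}$$

*(iv) If $\alpha>\gamma-2$, then $\max_x\pi_x$ is bounded away from zero in probability.*

The proof is in the Appendix. From now on we fix a network with these properties. Equation (5) gives

$$\sum_x\pi_x[f(x)-\bar f]^2\le C\tau_*\,\mathcal E(f)/W. \tag{8}$$

The rate-one walk thus has spectral gap at least $c/\tau_*$. Since $\pi_x\ge N^{-C}$, its transition probabilities satisfy

$$\tfrac12\pi_y\le p_t(x,y)\le2\pi_y\qquad\text{for }t\ge\tfrac12\tau_*\ln^2N. \tag{9}$$

From here to the end of Sec. V we assume $\alpha<\gamma-3$. Young's inequality gives $d\,\tau\le d^\beta+\tau^{\beta'}$ for $d,\tau\ge1$. By (6),

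$$W\le CN,\qquad \sum_Bd_B^2\le\sum_Bd_Bs_B\le CN. \tag{10}$$

Equation (6) and Hölder's inequality also give

$$d_*:=\max_Bd_B\le CN^{1/(\beta+1)},\qquad \tau_*\le\max_Bs_B\le CN^\theta,\qquad \theta=\frac1{\beta'}+\frac{1-1/\beta'}{\beta+1}.$$

The condition $1/\beta+1/\beta'<1$ is equivalent to $\theta+1/(\beta+1)<1$. Choose $\delta>0$ with $\theta+1/(\beta+1)+3\delta<1$, and set

$$t_1=N^{\theta+\delta},\qquad t_2=N^{\theta+2\delta}.$$

Then (9) holds for $t\ge t_1$. Moreover $d_*\tau_*\le N^{1-3\delta}$ and $d_*t_2\le N^{1-\delta}$.

### B. A potential for each block

The next lemma supplies a function that measures how close a walker is to a block. Let $R=C_1\ln N$, with $C_1$ large.

**Lemma 2.** *There are functions $\psi_B\ge\mathbf 1_B$ such that*

$$Q\psi_B\le\frac{Cd_B}{N}-\frac{\psi_B}{R\tau_*}, \tag{11}$$

$$\sum_B\psi_B(x)\le CR,\qquad\sum_xk_x\psi_B(x)\le CRd_B. \tag{12}$$

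*For all numbers $a_B\ge0$ they also satisfy*

$$\sum_xk_x\Big[\sum_Ba_B\psi_B(x)\Big]^2\le C\sum_Bd_Ba_B^2+\frac{CR^2}{N}\Big(\sum_Bd_Ba_B\Big)^2. \tag{13}$$

*Proof.* Let $\tilde P_r$ be the semigroup generated by $\tilde Q=\tau_xQ$. This sped-up walk is reversible with respect to $k_x$, and by (5) its gap is at least $c$. Hence $\tilde P_R(x,y)\le2k_y/D$.

Put $f_B=1$ on $B$, and $f_B(x)=k_x^{-1}\sum_{y\in B}w_{xy}$ for $x\notin B$. Since links between blocks have bounded weight,

$$\sum_Bf_B\le C,\qquad\sum_xk_xf_B(x)\le Cd_B.$$

Also $\tilde Q\mathbf 1_B\le f_B-\mathbf 1_B$. Define

$$\psi_B=\mathbf 1_B+\int_0^Re^{r/R}\,\tilde P_rf_B\,dr.$$

The bounds (12) follow directly. Integration by parts gives

$$\tilde Q\psi_B\le e\tilde P_Rf_B-\mathbf 1_B-\frac{\psi_B-\mathbf 1_B}{R}\le\frac{Cd_B}{N}-\frac{\psi_B}{R}.$$

Dividing by $\tau_x\in[1,\tau_*]$ proves (11).

For (13), let $g=\sum_Ba_Bf_B$. The Cauchy–Schwarz inequality gives $\sum_xk_xg(x)^2\le C\sum_Bd_Ba_B^2$. Because of the gap, the operator $\int_0^Re^{r/R}\tilde P_r\,dr$ has bounded norm on $g-\bar g$. It multiplies the constant $\bar g\le C\sum_Bd_Ba_B/N$ by at most $eR$. Adding these contributions and that of $\sum_Ba_B\mathbf 1_B$ gives (13). ∎

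Put $h=\sum_Bd_B\psi_B$. Applying $d_B\tau_x\le d_B^\beta+\tau_x^{\beta'}$, and then (12) and (6), gives

$$h\le CRd_*,\qquad\sum_xs_xh(x)=\sum_{B,x}k_x\psi_B(x)\,d_B\tau_x\le CRN. \tag{14}$$

## IV. Capture process on quenched WSFNs

The jump rate of a particle depends on the surrounding masses. The estimates in this section use only two facts: the rate lies in $[1,1+\omega]$, and walkers at different nodes never jump together. Controlling walkers of uncontrolled speed by a potential is an idea of Coppersmith, Tetali and Winkler [8]. We use

$$u(x,y)=\sum_B\psi_B(x)\psi_B(y),\qquad F(x,y,z)=\sum_B\psi_B(x)\psi_B(y)\psi_B(z).$$

### A. Two walkers

**Lemma 3.** *(i) Two particles, or a particle and a diffusion path, started at $x\ne y$, meet by time $t_2$ with probability at most $u(x,y)+N^{-\delta/2}$. This holds in any configuration and under any rule for selecting the chipped particle.*

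*(ii) In the steady state, $d_*\,E[u(X_1,X_2);X_1\ne X_2]\le N^{-2\delta}$.*

*Proof.* By (11), while the walkers are apart the drift of $u$ is at most

$$\frac CN[h(x)+h(y)]-\frac{2u(x,y)}{R\tau_*}. \tag{15}$$

At a meeting $u\ge1$. Optional stopping and (14) bound the meeting probability by $u(x,y)+CRd_*t_2/N$, which proves (i).

For (ii), use the stationarity of $u(X_1,X_2)\mathbf 1\{X_1\ne X_2\}$. While the particles are apart, its drift is still bounded by (15). At a separation it increases by at most $\max u\le CR^2$. Equations (3), (4) and (14) then give

$$E[u;X_1\ne X_2]\le CR^3\tau_*(N^{-1}+M^{-1}).$$

Now use $d_*\tau_*\le N^{1-3\delta}$. ∎

### B. Three walkers

Let $\mathcal A$ be the event that particles 1, 2 and 3 are at three different nodes. Let $\mathcal T$ be the event that they are all at one node. A subscript denotes time.

**Lemma 4.** *In the steady state, $\Pr(\mathcal A_0\cap\mathcal T_{t_2})\le t_2N^{-1-\delta/3}$.*

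*Proof.* On $\mathcal A$, Eq. (11) bounds the drift of $F(X_1,X_2,X_3)$ by

$$J-\frac{3F}{R\tau_*},\qquad J=\frac{Cd_*}{N}\sum_{i<j}u(X_i,X_j).$$

By Lemma 3(ii), $E[J;\mathcal A]\le N^{-1-\delta}$.

The event $\mathcal A$ is entered only when one particle, say 2, is chipped from the node of another, say 1, while the third is elsewhere. Given the masses, $X_1$ and $X_3$, this happens at rate at most $\omega/(M-2)$. Just afterwards $F\le CR\,u(X_1,X_3)$. By Lemma 3(ii), entrances increase $F\mathbf 1_{\mathcal A}$ at mean rate at most $N^{-1-\delta}$. Stationarity therefore gives

$$E[F;\mathcal A]\le R\tau_*N^{-1-\delta}\le t_2N^{-1-\delta}.$$

Let $\zeta$ be the exit time from $\mathcal A$, and let $\mathcal S=\mathcal A_0\cap\{\zeta\le t_2\}$. Optional stopping gives

$$E[F(\zeta);\mathcal S]\le E[F;\mathcal A]+t_2E[J;\mathcal A]\le2t_2N^{-1-\delta}.$$

By (4), $\Pr(\mathcal S)\le Ct_2/M$.

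At time $\zeta$, two particles are at a node $x$ and the third is at some $z\ne x$. The Cauchy–Schwarz inequality and (12) give $u(x,z)^2\le CR\,F(x,x,z)$. By Lemma 3(i), the conditional probability of $\mathcal T_{t_2}$ is at most $\sqrt{CR\,F(\zeta)}+N^{-\delta/2}$. A second use of Cauchy–Schwarz gives

$$\Pr(\mathcal A_0\cap\mathcal T_{t_2})\le\left[CR\,t_2N^{-1-\delta}\,\frac{t_2}{M}\right]^{1/2}+\frac{Ct_2}{M}N^{-\delta/2},$$

which is at most $t_2N^{-1-\delta/3}$ for large $N$. ∎

### C. Escape of a chipped particle

**Lemma 5.** *There is a set $\mathcal G$ of at least $N/2$ nodes with the following property. While a diffusion path $Y$ is at an occupied node of $\mathcal G$, it emits, at rate at least $c$, particles that do not meet $Y$ again within time $t_2$. This holds under any rule for selecting the chipped particle.*

*Proof.* Equation (13) with a single block gives $\sum_xk_x\psi_B(x)^2\le Cd_B$. Apply (13) again with $a_B=\psi_B(x)$ and sum over $x$. With (10) and (14), this gives

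$$\sum_{x,y}u(x,y)^2\le C\sum_Bd_B^2+CR^4d_*\le CN.$$

Hence there is a constant $L$ such that, for at least $3N/4$ nodes $x$, at most $L$ nodes $y$ have $u(x,y)>1/2$.

At most $CN/L'$ nodes have strength above $L'$. Since $\sum_xk_x^2\le CN$, any set $S$ has at most $C\sqrt{N|S|}$ neighbors. Iterating $L$ times shows that, for a large constant $L'$, at most $N/4$ nodes lie within distance $L$ of a node of strength above $L'$.

Let $\mathcal G$ consist of the nodes that pass both tests. The ball of radius $L$ about $x\in\mathcal G$ has more than $L$ nodes. So there is a self-avoiding path $x=x_0,\dots,x_n$ with

$$1\le n\le L,\qquad u(x,x_n)\le\tfrac12,\qquad p_{x_ix_{i+1}}\ge1/L'.$$

A particle is chipped from $x$ to $x_1$ at rate at least $\omega/L'$. It then follows the rest of this path before $Y$ moves with probability at least $[(2+\omega)L']^{-L}$. From there it avoids $Y$ for time $t_2$ with probability at least $1/3$, by Lemma 3(i). ∎

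## V. Mass of a moving aggregate and the fluid phase

### A. Gain and loss along a diffusion path

Let $Y$ be a diffusion path, and let $m^Y_t$ be the mass at $Y_t$. Put $\ell=t_2N^{\delta/2}$.

**Lemma 6.** *There are constants $c_2,C_2>0$ such that, uniformly in the initial configuration and in $Y_0$,*

$$E\left[m^Y_{t_2}-m^Y_{t_1}\right]\le\left[C_2\rho-c_2\mathbf 1\{m^Y_0\ge\ell\}+o(1)\right]t_2. \tag{16}$$

*Proof.* Call a particle *fresh* until it first shares a node with $Y$. The masses do not depend on which particle is chipped, so in this proof we always chip a fresh particle when one is available.

Let $A$ be the number of fresh particles that reach $Y$ during $(t_1,t_2]$. Let $Z$ be the number of emissions from $Y$ in that interval that are not followed by a return before $t_2$. Every arrival of a particle that is not fresh follows an earlier emission. Therefore

$$E\left[m^Y_{t_2}-m^Y_{t_1}\right]\le EA+\omega t_1-EZ. \tag{17}$$

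*Loss.* If $m_0^Y\ge\ell$, the aggregate empties by time $t_2$ with probability at most $\omega t_2/\ell=o(1)$. By (9) and (10), $\Pr(Y_t\in\mathcal G)\ge c$ for $t\ge t_1$. Lemma 5 then gives $EZ\ge c_2t_2$.

*Gain.* The fresh particles form a CA process $\xi$ in which all mass at the node of $Y$ is deleted. Since $\xi$ vanishes at that node, the clocks there do not move $\xi$. The law of $(Y,\xi)$ is thus unchanged if $Y$ is driven by separate clocks.

In this version, let $\eta$ be the CA process with no deletion, the same initial configuration, and the same clocks as $\xi$. Monotonicity gives $\xi\le\eta$, and $\eta$ is *independent* of $Y$.

Each particle of $\eta$ is a rate-one walk run on a clock of speed between $1$ and $1+\omega$. By (9),

$$\int_{t_1}^{t_2}E\eta_t(x)\,dt\le M\int_{t_1}^{(1+\omega)t_2}2\pi_x\,dr\le CMt_2\pi_x. \tag{18}$$

A particle counted in $A$ either shares a block with $Y$ at time $t_1$, or comes to share one later through its own jump or a jump of $Y$. Counting these entries, rather than individual collisions, is how trapping enters the proof. Write $\eta_t(B)$ for the mass in $B$ and $\pi(B)=s_B/W$. Independence and (9) give

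$$EA\le2M\max_B\pi(B)+2\int_{t_1}^{t_2}\sum_B\sum_{x\notin B,\,y\in B}p_{xy}\Big[(1+\omega)\pi(B)E\eta_t(x)+\pi_xE\eta_t(B)\Big]dt.$$

Now $\sum_{x\notin B,\,y\in B}\pi_xp_{xy}\le Cd_B/W$. With (18) and (10), we obtain

$$EA\le C\rho N^\theta+\frac{CMt_2}{W^2}\sum_Bd_Bs_B\le C_2\rho\,t_2.$$

Substitution in (17) proves (16). ∎

### B. Absence of a condensate

We return to the steady state with uniformly random selection of the chipped particle. The variable

$$\Delta=\mathbf 1_{\mathcal T_{t_2}}-\mathbf 1_{\mathcal T_{t_1}}$$

has mean zero. Let $\mathcal O_{ij}$ be the event that particles $i$ and $j$ stay together throughout $[0,t_2]$. Let $\mathcal N$ be the event that none of $\mathcal O_{12},\mathcal O_{13},\mathcal O_{23}$ occurs. If two of these events occur, then $\Delta=0$. By symmetry,

$$0\le3E[\Delta;\mathcal O_{12}]+\Pr(\mathcal N\cap\mathcal T_{t_2}). \tag{19}$$

*The last term.* Suppose that $\mathcal N\cap\mathcal T_{t_2}$ occurs. If no pair separates during $[0,t_2]$, then $\mathcal A_0$ holds, and Lemma 4 applies.

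Otherwise some particle, say 2, is chipped from the node of another, say 1. Particles 1 and 3 are together at $t_2$ but not throughout, so they meet during $(0,t_2]$. Call this meeting event $\mathcal M$. By (4), $\Pr(\mathcal M)\le Ct_2/M$.

The number $\Pi$ of chipping rings at the node of particle 1 is Poisson with mean $\omega t_2$. The event $\mathcal M$ is symmetric in the labels other than 1 and 3. This case therefore has probability at most

$$\frac{E[\Pi;\mathcal M]}{M-2}\le C\left(\frac{t_2}{M}\right)^{3/2}.$$

There are six ways to assign the labels, and $t_2\le N^{1-\delta}$. Altogether,

$$\Pr(\mathcal N\cap\mathcal T_{t_2})\le2t_2N^{-1-\delta/3}. \tag{20}$$

*The first term.* Let $Y$ be the diffusion path from $X_1(0)$. On $\mathcal O_{12}$, particles 1 and 2 both follow $Y$. Symmetry among the remaining labels gives

$$(M-2)E[\Delta;\mathcal O_{12}]=E\left[m^Y_{t_2}-m^Y_{t_1};\mathcal O_{12}\right].$$

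We replace $\mathcal O_{12}$ by the larger event $\{X_1(0)=X_2(0)\}$. The added part has probability at most $Ct_2/M$, by (4). The decrease of $m^Y$ is at most the Poisson number of chipping rings along $Y$. So the replacement costs at most $Ct_2\sqrt{t_2/M}$.

Finally, $\Pr(X_1(0)=X_2(0),\,m_0^Y<\ell)\le\ell/(M-1)$. Lemma 6, (19) and (20) now give

$$\left[c_2-C_2\rho-o(1)\right]\Psi\le\frac{C\ell}{M}+C\sqrt{\frac{t_2}{M}}+C\rho N^{-\delta/3}.$$

For $\rho<\rho_-:=c_2/C_2$ it follows that $\Psi\le N^{-\delta/4}$ for large $N$. This is the fluid part of statement (a).

## VI. Condensed phase

### A. High density for $\alpha<\gamma-3$

Here we use the Green function, as in Ref. [8]:

$$G(x,y)=\frac1{s_y}\int_0^\infty[p_t(x,y)-\pi_y]\,dt.$$

It is symmetric, and $QG(\cdot,y)=1/W$ away from $y$. The function $g=G(\cdot,y)$ has $\pi(g)=0$ and $\mathcal E(g)=g(y)$. By (5), $\max|g|\le C\sqrt{g(y)}$, so $|G|\le C_3$ for a constant $C_3$.

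The variable $W[C_3-G(X_1,X_2)]\mathbf 1\{X_1\ne X_2\}$ lies in $[0,2C_3W]$. Its drift is at most $-2$ while the particles are apart. Stationarity and (4) give

$$1-\Psi\le\frac{2\omega C_3W}{M-1}.$$

Since $W\le CN$, this completes the proof of (a).

### B. Every density for $\gamma-3\le\alpha\le\gamma-2$

Put $t_0=\tau_*\ln^2N$ and $\ell_0=\tau_*\ln^3N$. Since $s_x\le W=\kappa N$, Eq. (7) implies

$$\kappa t_0=o(N),\qquad\min_{x\in H}M\pi_x/\ell_0\to\infty.$$

*Step 1: almost all mass lies in aggregates larger than $\ell_0$.* Let $m$ be the mass at the node of particle 1. For $\ell=2^j\ell_0$, $j\ge0$, let $\phi_\ell(m)$ equal 1 for $m\le\ell$ and 0 for $m\ge2\ell$, with linear interpolation in between. Define

$$f_\ell(x)=\frac{E[\sigma\phi_\ell(m);X_1=x]}{\pi_x}.$$

By (2), $0\le f_\ell\le1+\omega$. From the definition, $f_\ell(x)\le(2\ell+\omega)/(M\pi_x)$.

Let $V_\ell$ be the mean total variation of $\phi_\ell(m)$ per unit time. The mass $m$ decreases at mean rate at most $2\omega$, so by stationarity its total variation has mean rate at most $4\omega$. The intervals $[\ell,2\ell]$ do not overlap, and hence

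$$\sum_\ell\ell V_\ell\le4\omega. \tag{21}$$

Split each increment of $f_\ell(X_1)\phi_\ell(m)$ into the change of the first factor times the old value of the second, and the change of the second times the new value of the first. The first part has mean rate $\pi(f_\ell Qf_\ell)=-\mathcal E(f_\ell)/W$. The total mean rate is zero, so

$$\mathcal E(f_\ell)\le(1+\omega)WV_\ell. \tag{22}$$

Suppose that $\Pr(m\le\ell_0)\ge\epsilon$ along a subsequence, for some fixed $\epsilon>0$. Then $\pi(f_\ell)\ge\epsilon$ for every $\ell$. By (8), (21) and (22),

$$|\pi(f_\ell)-\bar f_\ell|^2\le C\tau_*/\ell_0\to0,$$

so $\bar f_\ell\ge\epsilon/2$. On the other hand, $f_\ell(x)\le\epsilon/4$ whenever $\ell\le c\epsilon M\pi_x$. Equation (5) therefore gives

$$\epsilon^2\sum_{x:\ \ell\le c\epsilon M\pi_x}k_x\le CWV_\ell.$$

Multiply by $\ell$ and sum over $\ell$. Each $x\in H$ contributes for some $\ell\ge c\epsilon M\pi_x/2$. By (21),

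$$\epsilon^3M\sum_{x\in H}\pi_xk_x\le CW,$$

which contradicts (7). Hence $\Pr(m\le\ell_0)\to0$.

*Step 2: two diffusion paths meet quickly.* Let $\lambda$ be the lowest Dirichlet eigenvalue of two independent walkers killed on meeting. Thus $\lambda$ is the minimum of $\mathcal D(f)/\|f\|^2$ over functions $f(x,y)$ that vanish on the diagonal. The norm is that of $L^2(\pi\otimes\pi)$, and

$$W\mathcal D(f)=\sum_y\pi_y\mathcal E(f(\cdot,y))+\sum_x\pi_x\mathcal E(f(x,\cdot)).$$

Put $g(y)=\sum_xk_xf(x,y)/D$. Since $f(y,y)=0$, Eq. (5) gives $k_yg(y)^2\le C\mathcal E(f(\cdot,y))$. Hence

$$\sum_y\pi_yk_yg(y)^2\le CW\mathcal D(f).$$

Convexity of $\mathcal E$ and the bound $k_x/D\le\kappa\pi_x$ give $\mathcal E(g)\le\kappa W\mathcal D(f)$. Applying (5) to $g$, and combining with the previous display, gives

$$\bar g^2\sum_y\pi_yk_y\le C\kappa W\mathcal D(f).$$

Equation (8), applied to each $f(\cdot,y)$ and to $g$, gives $\|f-\bar g\|^2\le C\kappa\tau_*\mathcal D(f)$. It follows from (7) that

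$$\frac1\lambda\le C\kappa\left(\tau_*+\frac{W^2}{\sum_yk_ys_y}\right)=o(N). \tag{23}$$

Starting from $\pi\otimes\pi$, the walkers avoid each other until time $t$ with probability at most $e^{-\lambda t}$. By (9), two diffusion paths from any starting points therefore meet by time $t_0$ with probability at least

$$\tfrac14\left(1-e^{-\lambda t_0/2}\right)\ge c\min(1,\lambda t_0).$$

*Step 3: conclusion.* Suppose particles 1 and 2 start in different aggregates, each larger than $\ell_0$. Condition on all diffusion clocks. The particles initially in one aggregate are exchangeable, and each chipping ring removes at most one of them. So each tagged particle leaves its diffusion path by time $t_0$ with conditional probability at most $\omega t_0/\ell_0\to0$.

The two particles thus meet by time $t_0$ with probability at least $c\min(1,\lambda t_0)$. Comparison with (4) shows that such a starting configuration has probability at most $C(t_0+1/\lambda)/M$. By (23) and Step 1, $1-\Psi\to0$. This proves (b).

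### C. Every density for $\alpha>\gamma-2$

Jensen's inequality and (3) give

$$\Psi\ge\frac{\sum_x\pi_x^2}{(1+\omega)^2}-\frac1M.$$

Statement (c) follows from Lemma 1(iv). ∎

## VII. Average mass of a node

Equation (3) shows that $\langle m_x\rangle$ is within a factor $1+\omega$ of $Ms_x/W$, at every node and in both phases. This is a rigorous, node-by-node counterpart of the law $m(k)\sim k^{\alpha+1}$ obtained in Ref. [6].

It also explains the value $(\gamma-3)/2$. For $\alpha<\gamma-3$ we have $W\le CN$ and $s_x\ge k_x^{\alpha+1}$. Therefore

$$\frac1N\sum_x\langle m_x^2\rangle\ge\frac{c\rho^2}{N}\sum_xk_x^{2\alpha+2},$$

and the right side diverges for $\alpha\ge(\gamma-3)/2$. For $(\gamma-3)/2\le\alpha<\gamma-3$ and $\rho<\rho_-$, the mass distribution thus has a diverging second moment but no condensate.

The mass distributions simulated in Ref. [6] for $\gamma=4$ used $\alpha=0.05$ and $\alpha=1$. Both values lie outside the interval $[1/2,1)$ on which the two thresholds disagree, and the reported behavior is consistent with the theorem.

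## VIII. Summary

On quenched WSFNs with $\gamma>3$ and $\alpha\ge0$, the CA model has a positive finite critical density if and only if $\alpha<\gamma-3$. Below this threshold, a large aggregate gains mass at a rate of order at most $\rho$ and loses it at a rate bounded away from zero. At and above it, encounters at hubs sustain a condensate at any density.

The proof does not give the value of $\rho_c$ or the exponent of the critical mass distribution. It does not cover $\alpha<0$ or $\gamma\le3$. It also does not cover the static model [9] simulated in Ref. [6], which has nodes of degree below three. The argument of Ref. [6] uses only the degree distribution and the absence of degree correlations, so its prediction applies equally to the networks treated here.

## Appendix: Proof of Lemma 1

We construct the network by pairing half-edges uniformly at random. Since $\sum_xk_x^2=O(N)$, the result is simple with probability bounded away from zero [10], and it is then uniform. It therefore suffices to work in this pairing model.

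Given the degrees, the mean number of links between $x$ and $y$ is at most $k_xk_y/(D-1)$. We also use these standard facts about independent degrees:

- $N^{-1}\sum_xk_x^r$ converges for $r<\gamma-1$.
- Whp $k_{\max}\le N^{1/(\gamma-1)+o(1)}$ and $\sum_xk_x^{\gamma-1}\le N^{1+o(1)}$.
- For fixed $a'<1/(\gamma-1)$, whp at least $cNk^{1-\gamma}$ nodes have degree in $[k,2k)$, for every $k_0\le k\le N^{a'}$.

**(i)** Expansion of such graphs is known [11], and we include a short proof. Let $I$ be the binary entropy function. The number of node sets with total degree $v\le D/2$ is at most

$$\min_{z>0}z^{-v}\prod_x(1+z^{k_x})\le\min_{z>0}z^{-v}(1+z^3)^{D/3}=e^{DI(v/D)/3}.$$

A given set of $2j$ half-edges is paired internally with probability $\binom{D/2}{j}/\binom D{2j}\le\binom D{2j}^{-1/2}$. Also $\binom Dn\ge e^{DI(n/D)}/\sqrt{8n}$. So a given node set has at most $\epsilon v$ outgoing links with probability at most

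$$(8v)^{1/4}\,e^{vI(\epsilon)-(1-\epsilon)DI(v/D)/2}.$$

Since $DI(v/D)\ge v\ln(D/v)\ge v\ln2$, for small $\epsilon$ the union bound is at most $\sum_{v\le D/2}2v^{1/4}(v/D)^{v/10}$, which tends to zero. Cheeger's inequality gives (5) for unit weights, and $w_{xy}\ge1$ gives it in general.

**(ii)** Since $\alpha+1<\gamma-2$, we can choose $\beta<\gamma-2$ and $\beta'$ with $\alpha\beta'<\gamma-2$ and $1/\beta+1/\beta'<1$. Fix $r\in(\beta,\gamma-2)$.

Explore the block of $x$ depth first, pairing one half-edge at a time. Stop if the total degree discovered exceeds $D/4$. The total found is at least $d(x)/4$. At each step the partner belongs to node $y$ with conditional probability at most $3k_y/D$. Define

$$\mu^r=\frac3D\sum_yk_y^{1+r},\qquad\mu_K^r=\frac3D\sum_{y:\,k_y>K}k_y^{1+r}.$$

Choose a constant $K$ such that whp $\mu_K(1+\mu)\le1/2$.

Consider the total degree of the new block nodes found within $n$ generations through one half-edge. Let $b_n$ be its largest conditional $L^r$ norm, over all exploration histories, when the half-edge belongs to a hub. Let $b_n'$ be the corresponding norm for a non-hub. From a non-hub, the block continues only into a hub. Minkowski's inequality therefore gives

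$$b'_{n+1}\le\mu_K(1+b_n),\qquad b_{n+1}\le\mu(1+b_n')+\mu_K(1+b_n).$$

By induction, $b_n\le2\mu+1$ and $b'_n\le\mu_K(2\mu+2)$. Given the degrees, it follows that $E\,d(x)^r\le Ck_x^r$.

Jensen's inequality gives $k_x\tau_x^{q}\le\sum_{y\sim x}(k_xk_y)^{\alpha q}$ for $q\ge1$. Hence the node averages of $[k_xd(x)^\beta]^{1+\epsilon}$ and $[k_x\tau_x^{\beta'}]^{1+\epsilon}$ have bounded conditional means for some $\epsilon>0$.

When truncated at any fixed level, $k_xd(x)^\beta$ and $k_x\tau_x^{\beta'}$ depend only on a ball of fixed radius about $x$. By local convergence of the pairing model [12], node averages of bounded functions of this kind converge in probability to constants. The moment bound removes the truncation, which proves (6).

**(iii)** Given the degrees, $EW\le(\sum_xk_x^{\alpha+1})^2/(D-1)$. So $\kappa$ is bounded in probability for $\alpha<\gamma-2$, and $\kappa\le N^{o(1)}$ whp for $\alpha=\gamma-2$.

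With $q=(\gamma-1)/\alpha>1$, Jensen's inequality gives

$$E\sum_x\tau_x^q\le\frac{\sum_xk_x^{\gamma-1}\sum_yk_y^\gamma}{D-1}\le N^{\gamma/(\gamma-1)+o(1)}.$$

Thus $\tau_*\le N^{\alpha\gamma/(\gamma-1)^2+o(1)}$ whp. Since $\alpha<\gamma-1$, we can choose $a<a'<1/(\gamma-1)$ with $a(\alpha+1)>\alpha\gamma/(\gamma-1)^2$.

Let $H$ be the set of nodes with degree in $[N^a,N^{a'}]$. The first part of (7) follows from $s_x\ge k_x^{\alpha+1}$. Summing over dyadic ranges of degree shows that $N^{-1}\sum_Hk_x^{\alpha+2}$ is at least $c\ln N$ for $\alpha=\gamma-3$, and at least a positive power of $N$ for $\alpha>\gamma-3$. This proves the second part.

**(iv)** Put $T=(N\ln N)^{1/(\gamma-2)}$. Averaged over the degrees, the number of links between distinct nodes with $k_xk_y\ge t$ is at most $CNt^{2-\gamma}\ln t$. For large $L$ it is thus unlikely that any link has $k_xk_y>LT$. The remaining links have mean total weight at most $C(L)T^\alpha$. Hence $W/T^\alpha$ is bounded in probability.

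Choose $1/[2(\gamma-2)]<a<a'<1/(\gamma-1)$, which is possible because $\gamma>3$. Pair the half-edges of the nodes with degree in $[N^a,N^{a'}]$, in order of decreasing degree. A half-edge at a node of degree $k$ *succeeds* if its partner node has degree at least $T/(Lk)$. These thresholds increase during the procedure and stay below $N^a$.

Until the first success, all half-edges above the current threshold remain available. Each trial therefore succeeds with conditional probability at least $c(T/Lk)^{2-\gamma}$. These probabilities sum to at least

$$cL^{\gamma-2}T^{2-\gamma}\sum_{N^a\le k_x\le N^{a'}}k_x^{\gamma-1}\ge c'L^{\gamma-2}.$$

So, with probability close to one for large $L$, some link has weight at least $(T/L)^\alpha$. Its endpoints carry a fraction of $W$ that is bounded away from zero in probability. ∎
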